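\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbf N}
\newcommand{\w}{\mathbf w}
\newcommand{\jj}{\mathbf j}
\newcommand{\x}{\mathbf x}
\newcommand{\rr}{\mathbf r}

\begin{document}

\title{Exact growth exponents for spin and superfluid order in an easy-axis spinor condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we explain why superfluid order grows more slowly than spin order in an easy-axis ferromagnetic condensate. Working directly with the spin-1 Gross-Pitaevskii equation, we prove that a corner in a domain wall recedes on the scale $t^{2/3}$, while the superfluid correlations around it vary on the scale $t^{1/3}$. Both laws are two-sided bounds, hold for every negative quadratic Zeeman energy, and need no scaling hypothesis. For smooth domains we obtain the exact early-time scaling function of the superfluid correlations. For a quench we prove, under explicit conditions on the coarsening state, that a spin exponent $z_s=3/2$ forces the superfluid exponent to be $z_0=3$. The latter was previously known only as the numerical fit $3.2\pm0.2$.
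\end{abstract}

\maketitle

\section{Introduction}

In its easy-axis phase a ferromagnetic spin-1 condensate has a superfluid phase and a magnetization pointing up or down the field axis \cite{Kawaguchi}. After a quench, each kind of order extends over a length that grows as $t^{1/z}$ \cite{Bray}. For the spin, simulations \cite{Kudo,Hofmann,Williamson} and experiment \cite{Huh} support $z_s=3/2$, the value for an inertial binary fluid \cite{Furukawa}. Gliott \textit{et al.}~\cite{Gliott} obtained this value by scaling arguments in an effective theory. Ito and Takeuchi \cite{Ito} recently fitted $z_s=1.64(1)$ for shallow quenches, where $m=0$ atoms fill the domain walls.

The superfluid order is less well understood. Bourges and Blakie \cite{Bourges} found numerically that its correlation length $L_0$ lags far behind the domain size $L_z$, with $z_0=3.2\pm0.2$, and left the explanation open. The closest analytic result known to us is Takeuchi's hydrodynamic estimate that the circulation around a domain scales as the square root of its size \cite{Takeuchi}. We know of no proof of either growth law from the Gross-Pitaevskii equation (GPE).

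Here we identify $L_0$ with the de Broglie wavelength of the flow that moves the domains. Atoms of mass $M$ moving at speed $L_z/t$ have a wavelength of order $\hbar t/ML_z$, which grows as $t^{1/3}$ if $L_z\sim t^{2/3}$. A proof must show that the walls really move at this speed, and that the current is not carried by a few fast atoms. Our main result, Theorem~\ref{thm:corner}, does both for polygonal domains. It establishes the two growth laws along individual solutions of the GPE, over arbitrarily many decades in time. Theorem~\ref{thm:smooth} gives the full superfluid correlation function as smooth domains start to move. These two theorems concern prepared initial states. A quench also produces a thermal cloud, and our result for that case, Theorem~\ref{thm:quench}, is conditional.

Several ingredients come from earlier work. The $t^{2/3}$ similarity law for a wedge of classical inviscid fluid is due to Keller and Miksis \cite{Keller}. The function $\Phi$ used below is standard in the theory of phase boundaries \cite{Fonseca}, which has been applied to condensate ground states \cite{Goldman,Chern}. Our excess energy is the relative entropy developed for Allen-Cahn flows \cite{Fischer,Laux}, combined with the modulated energy of semiclassical limits \cite{Lin}. Bounding coarsening rates through transport follows Kohn and Otto \cite{Kohn}.

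The paper is organized as follows. Section~\ref{sec:form} sets out the model and two lemmas. In Sec.~\ref{sec:res} we treat the early-time dynamics of smooth domains, then the growth laws at a corner, and then the quench. We conclude in Sec.~\ref{sec:conc}.

\section{Formalism}\label{sec:form}

\subsection{The spin-1 Gross-Pitaevskii equation}

We use the model of Ref.~\cite{Bourges}: a quasi-two-dimensional spinor $\psi=(\psi_1,\psi_0,\psi_{-1})^T$ in a large periodic box of side $l$. The quadratic Zeeman energy is $q<0$ and the couplings satisfy $-g_n<g_s<0$. The density is $n=\psi^\dagger\psi$ and the spin density is $\mathbf F=\psi^\dagger\mathbf f\psi$, with $\mathbf f$ the spin-1 matrices. We measure density in units of the bulk value $n_0$, energy in $q_0=2|g_s|n_0$, length in $\hbar/\sqrt{Mq_0}$ and time in $\hbar/q_0$. Using $n^2-|\mathbf F|^2=|2\psi_1\psi_{-1}-\psi_0^2|^2$ and removing a uniform phase rotation, the GPE becomes
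\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+\frac{\partial W}{\partial\psi^\dagger},\qquad
W=\tfrac g2(n-1)^2+\tfrac14|2\psi_1\psi_{-1}-\psi_0^2|^2+|q||\psi_0|^2,
\end{equation}
where $g=(g_n+g_s)/2|g_s|>0$. We consider solutions with two square-integrable derivatives, which exist for all time by the argument of Ref.~\cite{Brezis}.

The energy $H=\int h$ is conserved, where $h=\frac12|\nabla\psi|^2+W$. The currents $\jj=\mathrm{Im}\,\psi^\dagger\nabla\psi$ and $\jj_z=\mathrm{Im}\,\psi^\dagger f_z\nabla\psi$ satisfy
\begin{equation}\label{eq:cons}
\partial_tn+\nabla\cdot\jj=0,\qquad \partial_tF_z+\nabla\cdot\jj_z=0,\qquad
\frac{d}{dt}\int\jj\cdot\w=\int\Pi_{ik}\partial_kw_i .
\end{equation}
Here $\Pi_{ik}=\mathrm{Re}\,\partial_i\psi^\dagger\partial_k\psi$ and $\w$ is any static divergence-free field, against which the pressure integrates to zero.

We write $\langle\cdot\rangle_B$ for the mean over a region $B$, and drop the subscript for the whole box. With $\phi=(\psi_1,\psi_{-1})^T$, the superfluid correlation function is $G_0(r)=\overline{\langle\phi^\dagger(\x)\phi(\x+\rr)\rangle}$, the bar denoting an average over the direction of $\rr$. In Ref.~\cite{Bourges}, $L_0$ is the distance at which $G_0$ falls to a quarter of its peak. To study a region $B$ we use
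\begin{equation}
D_B(r)=\tfrac12\overline{\langle|\phi(\x+\rr)-\phi(\x)|^2\rangle_B},
\end{equation}
which equals $G_0(0)-G_0(r)$ when $B$ is the whole box.

Positive constants $c$ and $C$ may change from line to line. They can depend on $g$, $q$ and the fixed data of a theorem, but not on $l$, $t$ or the solution. We write $X\asymp Y$ for $cY\le X\le CY$.

\subsection{Domain walls and initial states}

The potential $W$ vanishes on two circles $\M_\pm$, where $|\psi_{\pm1}|=1$ and the other components are zero. If $d$ is the Euclidean distance to these circles, then $W\asymp d^2+d^4$. Give a path in spinor space the length $\int\sqrt{2W}\,|d\psi|$. The wall tension $\sigma>0$ is the distance between $\M_-$ and $\M_+$ in this metric. Let $d_\pm(\psi)$ be the distances to $\M_\pm$, and put $\Phi=(d_--d_+)/2$. Then $\Phi=\pm\sigma/2$ on $\M_\pm$, and
\begin{equation}\label{eq:Phi}
|\Phi|\le\tfrac\sigma2,\qquad |\Phi-\tfrac\sigma2F_z|+|n-1|+|\psi_0|\le C\sqrt W .
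\end{equation}
The first bound is the triangle inequality. In the second, the left side is $O(d)$ near the circles and $O(d^2)$ far from them. We define the total wall length as $\mathcal L=\sigma^{-1}\int|\nabla\Phi|$, which is the mean length of the contour lines of $\Phi$.

By construction, $|\partial\Phi|\le\sqrt{2W}\,|\partial\psi|$ for the derivative in any spatial direction. Both $W$ and $\Phi$ are unchanged by $\psi\to e^{-i\mathbf A\cdot\x}\psi$, where $\mathbf A=\mathbf u+\mathbf vf_z$ with constant real vectors $\mathbf u,\mathbf v$. Hence, at almost every point and for every $\mathbf A$,
\begin{equation}\label{eq:gauge}
|\nabla\Phi|\le h_{\mathbf A}\equiv\tfrac12|(\nabla-i\mathbf A)\psi|^2+W=h-\mathbf u\cdot\jj-\mathbf v\cdot\jj_z+\tfrac12|\mathbf A\psi|^2 .
\end{equation}
As this holds pointwise, $\mathbf A$ may now depend on position. Optimizing over its magnitude gives
\begin{equation}\label{eq:current}
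|\mathbf u\cdot\jj+\mathbf v\cdot\jj_z|\le\sqrt{2(h-|\nabla\Phi|)}\,|\mathbf A\psi|,\qquad
|\jj|,\,|\jj_z|\le\sqrt{2n(h-|\nabla\Phi|)} .
\end{equation}
Thus currents can draw only on energy that is not stored in walls.

A \textit{pattern} is a fixed function $\chi=\pm1$ on the unit torus, magnified to fill the box. Its walls $\Gamma$ are finitely many disjoint simple closed curves, either smooth or polygonal, of total length $|\Gamma|\propto l$. They have unit tangent $\bm\tau$ and unit normal $\bm\nu$ pointing into $\chi=1$. We call the initial state \textit{prepared}, with spare energy $E_0\ge0$, if
\begin{equation}\label{eq:prep}
H\le\sigma|\Gamma|+E_0,\qquad \int_{\rm disc}|F_z(0)-\chi|\le bR'
\end{equation}
for every disc of radius $R'\ge1$. Here $b$ is a fixed constant.

Prepared states exist with $E_0$ and $b$ independent of $l$. Take one-dimensional profiles joining $\M_-$ to $\M_+$ with energies tending to $\sigma$, centred so that $\Phi=0$ at the origin. Since $h\ge|\Phi'|$, the total downward variation of $\Phi$ tends to zero. A locally uniform limit $U(s)$ therefore has nondecreasing $\Phi(U)$ and energy at most $\sigma$, so it joins $\M_-$ to $\M_+$ and is a minimizer. Comparison with a straight path to the nearest ground state shows that, for large $|s|$, the energy beyond $s$ is at most $Ch(s)$. Its tails thus decay exponentially. Now take $\psi=U(s(\x))$, with $s$ the signed distance to $\Gamma$, and smooth it slightly. The level curves of $s$ have length at most $|\Gamma|+C|s|$, and (\ref{eq:prep}) follows.

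\subsection{Details of the method}

Our first lemma says that a current costs phase coherence.

\begin{lemma}\label{lem:deph}
Let $\mathbf J=\mathrm{Im}\,\phi^\dagger f\nabla\phi$, with $f=1$ or $f_z$. Let $\w$ be a smooth field with $|\w|\le1$ that vanishes within distance $r$ of the complement of $B$. Then
\begin{equation}
|\langle\w\cdot\mathbf J\rangle_B|\le\sqrt{8D_B(r)}\left[\langle|\nabla\phi|^2\rangle_B^{1/2}+\left(r^{-1}+\max|\nabla\cdot\w|\right)\langle|\phi|^2\rangle_B^{1/2}\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_r(\x)$ be the mean of $\phi$ over the disc of radius $r$ about $\x$. Put $\delta^2=2|B|D_B(r)$, and take $L^2$ norms over the support of $\w$. The divergence theorem gives $\nabla\phi_r=(2/r)\,\overline{\hat\rr[\phi(\x+\rr)-\phi(\x)]}$, so $\|\nabla\phi_r\|\le2\delta/r$. Any displacement shorter than $r$ is the sum of two displacements of length $r$. Averaging over rotations of this triangle gives $\|\phi-\phi_r\|\le2\delta$. Integration by parts, with $\mathrm{Im}\,\phi^\dagger f\phi=0$, yields
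\[
\int\w\cdot\mathbf J=\mathrm{Im}\int\left[(\phi-\phi_r)^\dagger f\,(\w\cdot\nabla\phi)-(\w\cdot\nabla\phi_r)^\dagger f\phi+(\nabla\cdot\w)(\phi-\phi_r)^\dagger f\phi\right].
\]
The Cauchy-Schwarz inequality completes the proof.
\end{proof}

In the other direction we have the elementary bound
\begin{equation}\label{eq:Dup}
|B|\,D_B(r)\le C\min\left\{r^2\int_{B'}|\nabla\phi|^2,\ \int_{B'}|\phi|^2\right\},
\end{equation}
where $B'$ is the set of points within distance $r$ of $B$.

To follow the walls, we choose a smooth static field $\N$ with $|\N|\le1$ that approximates their normal. The associated excess energy is
\begin{equation}\label{eq:eps}
\E=\int\epsilon,\qquad \epsilon=h-\N\cdot\nabla\Phi\ \ge\ \max\{h-|\nabla\Phi|,\ (1-|\N|)h\}.
\end{equation}
In particular $0\le H-\sigma\mathcal L\le\E$. We write $\delta\Phi=\Phi-\frac\sigma2\chi$ for the departure from the pattern, and $\mathcal F[\w]=-\sigma\int_\Gamma\bm\tau\cdot\partial_\tau\w$ for the capillary force tested against $\w$.

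\begin{lemma}\label{lem:bal}
Let $\varphi$ be Lipschitz. Let $\w$ be smooth and divergence free, with $\N=\bm\nu$ on the part of $\Gamma$ where $\nabla\w\ne0$. Then
\begin{gather}
\E=H-\sigma\int_\Gamma\N\cdot\bm\nu+\int\delta\Phi\,\nabla\cdot\N,\label{eq:en}\\
\left|\int\delta\Phi(t)\,\varphi-\frac\sigma2\int_0^t\!\!\int\jj_z\cdot\nabla\varphi\right|\le C\int\left(\sqrt{W(t)}+|F_z(0)-\chi|\right)|\varphi|,\label{eq:tr}\\
\left|\frac d{dt}\int\jj\cdot\w-\mathcal F[\w]+\int\delta\Phi\,\partial_k(N_i\partial_kw_i)\right|\le C\int\sqrt{h\epsilon}\,|\nabla\w|.\label{eq:mom}
\end{gather}
\end{lemma}

\begin{proof}
Equation~(\ref{eq:en}) is an integration by parts, using $\nabla\chi=2\bm\nu\delta_\Gamma$. Equation~(\ref{eq:tr}) follows from (\ref{eq:Phi}) and the continuity equation for $F_z$.

For (\ref{eq:mom}), fix a point and choose axes parallel and perpendicular to $\N$ there (any axes if $\N=0$). Put $p_\parallel=|\partial_\parallel\psi|$, $p_\perp=|\partial_\perp\psi|$ and $p_0=\sqrt{2W}$. Then
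\[
\epsilon=\tfrac12p_\perp^2+\tfrac12(p_\parallel-p_0)^2+(p_\parallel p_0-\N\cdot\nabla\Phi),
\]
and all three terms are nonnegative. The parallel-parallel entry of $\Pi_{ik}-N_i\partial_k\Phi$ is $p_\parallel(p_\parallel-p_0)+(p_\parallel p_0-\N\cdot\nabla\Phi)$. The other entries are at most $p_\perp(p_\parallel+p_\perp+p_0)$ in magnitude. Since $\epsilon\le2h$, every entry is at most $C\sqrt{h\epsilon}$.

We may therefore replace $\Pi_{ik}$ by $N_i\partial_k\Phi$ in (\ref{eq:cons}), with the stated error. Now write $\Phi=\frac\sigma2\chi+\delta\Phi$. The first part gives $\sigma\int_\Gamma\bm\nu\cdot\partial_\nu\w$, which equals $\mathcal F[\w]$ because $\nabla\cdot\w=0$. The second is integrated by parts.
\end{proof}

\section{Results}\label{sec:res}

\subsection{Early-time dynamics}

We begin with a smooth pattern, and use the coordinate $\mathbf X=\x/l$ on the unit torus. There, let $\N_1$ be a smooth extension of $\bm\nu$ with $|\N_1|\le1$, supported within a small distance $\delta$ of the walls. Put $\varphi_1=\nabla\cdot\N_1$, and let $\mathbf a$ be the divergence-free part of $\frac\sigma2\chi\nabla\varphi_1$. On the walls $|\N_1|$ is maximal, so $\varphi_1=-\bm\nu\cdot\partial_\tau\bm\tau$ is the curvature up to sign. Integrating by parts gives
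\begin{equation}\label{eq:a}
\int\mathbf a\cdot\w\,d^2X=\mathcal F[\w]
\end{equation}
for all smooth divergence-free $\w$. So $\mathbf a$ does not depend on the choice of $\N_1$. It is the acceleration that wall tension gives to an incompressible fluid at rest.

\begin{theorem}\label{thm:smooth}
Take prepared states with a smooth pattern and $E_0\le l^{1/2}$. Let $l\to\infty$ with $t/l^{5/4}\to\infty$ and $t/l^{3/2}\to0$. Then $\langle(F_z-\chi)^2\rangle\to0$ and, uniformly for bounded $y$,
\begin{equation}\label{eq:H0}
G_0(y\,l^2/t,\,t)\ \to\ H_0(y)=\int J_0\big(y|\mathbf a(\mathbf X)|\big)\,d^2X,
\end{equation}
where $J_0$ is the Bessel function.
\end{theorem}

\begin{proof}
Set $\N(\x)=\N_1(\x/l)$ and $Q=t^2/l^2$, so that $l^{1/2}\ll Q\ll l$. The norm $\|\cdot\|$ is that of $L^2$ on the unit torus. Test functions are defined there and evaluated at $\x/l$. All $o(1)$ terms are uniform over times up to $t$.

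\textit{Densities.} Since $H\le Cl$, we have $\langle W\rangle\to0$. By (\ref{eq:Phi}), $n\to1$ and $\psi_0\to0$ in mean square. Also $\int|\jj_z|\le Cl^{3/2}$ by (\ref{eq:current}). For any smooth test function $\varphi$, the continuity equation and (\ref{eq:prep}) then give $|\langle(F_z-\chi)\varphi\rangle|\le C/l+Ct/l^{3/2}\to0$. As $|F_z|\le n$, this weak convergence implies convergence in mean square.

\textit{Energy.} Apply (\ref{eq:en}) and (\ref{eq:tr}) with $\nabla\cdot\N=\varphi_1/l$. The right side of (\ref{eq:tr}) is $O(l^{1/2})$. For a smooth test function $p$, the continuity equation for $n$ and (\ref{eq:Phi}) show that $l^{-2}\int_0^{t'}\!\int\jj\cdot\nabla_Xp=O(l^{1/2})$. We subtract this term and use (\ref{eq:current}) with $\mathbf A=\frac\sigma2f_z\nabla_X\varphi_1-\nabla_Xp$, obtaining
\[
\E(t')\le Cl^{1/2}+\frac1l\int_0^{t'}\sqrt{2\E}\,\langle|\mathbf A\psi|^2\rangle^{1/2}dt''.
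\]
By the first step, $\langle|\mathbf A\psi|^2\rangle\to\alpha^2\equiv\|\frac\sigma2\chi\nabla\varphi_1-\nabla p\|^2$. Integrating the inequality gives $\sqrt{2\E(t')}\le Cl^{1/4}+[\alpha+o(1)]t'/l$. The infimum of $\alpha$ over $p$ is $\|\mathbf a\|$. Therefore
\begin{equation}\label{eq:Esharp}
\E(0)\le Cl^{1/2},\qquad \max_{t'\le t}\E(t')\le Q\left[\tfrac12\|\mathbf a\|^2+o(1)\right].
\end{equation}

\textit{Momentum.} Apply (\ref{eq:mom}) to a smooth divergence-free test field $\w$. The force $\mathcal F[\w]$ is independent of $l$. The term with $\delta\Phi$ is $o(1)$ by the first step, and the right side is $O(\sqrt{Q/l})=o(1)$. The initial momentum is at most $Cl\sqrt{\E(0)}=o(t)$. With (\ref{eq:a}) we find
\[
\int\jj(t)\cdot\w=t\left[\int\mathbf a\cdot\w\,d^2X+o(1)\right].
\]

\textit{Correlations.} Put $\mathbf u=(t/l^2)\w$. The last two displays and (\ref{eq:gauge}) give, at time $t$,
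\[
\int(h_{\mathbf u}-\N\cdot\nabla\Phi)=\E-\int\mathbf u\cdot\jj+\frac12\int n|\mathbf u|^2\le\frac Q2\left[\|\mathbf a-\w\|^2+o(1)\right].
\]
The integrand on the left is nonnegative, and is at least $\frac12|(\nabla-i\mathbf u)\psi|^2$ where $\N=0$. Take $r=yl^2/t$, which is $o(l)$. For $\x$ farther than $2\delta l$ from $\Gamma$, integration along the segment from $\x$ to $\x+\rr$ gives
\[
|\psi(\x+\rr)-e^{i\Theta}\psi(\x)|\le r\int_0^1|(\nabla-i\mathbf u)\psi|(\x+s\rr)\,ds,\qquad \Theta=y\,\hat\rr\cdot\w+o(1).
\]
The square of the left side, integrated over these points and divided by $l^2$, is at most $y^2\|\mathbf a-\w\|^2+o(1)$. The remaining points fill a fraction $O(\delta)$ of the box. Hence
\[
\langle\phi^\dagger(\x)\phi(\x+\rr)\rangle=\int e^{iy\hat\rr\cdot\w}d^2X+O(y\|\mathbf a-\w\|+\delta)+o(1).
\]
Let $\w\to\mathbf a$ and $\delta\to0$, and average over $\hat\rr$.
\end{proof}

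At large $y$, $H_0$ tends to the area fraction on which $\mathbf a=0$. This fraction is zero for a single noncircular droplet, for example. Indeed, $\mathbf a$ is the gradient of a harmonic function in each of the two domains, and its normal component is continuous. If it vanished on a set of positive area it would vanish in one domain, and hence in the other. The curvature would then be constant.

Whenever $H_0$ falls below $1/4$, the length defined in Ref.~\cite{Bourges} obeys $L_0\asymp l^2/t$. If $H_0$ first reaches $1/4$ at a transversal crossing, then in physical units
\begin{equation}
L_0\simeq y_*\frac{\hbar n_0l^2}{\sigma t},
\end{equation}
where $y_*$ is the crossing point computed for unit tension and depends only on the pattern. By a diagonal argument, (\ref{eq:H0}) also holds to any chosen accuracy at $t=Tl^{3/2}$, for small fixed $T$ and large $l$. At that stage the domain size is $\asymp t^{2/3}$ and $L_0\asymp t^{1/3}$. Here the exponents arise from comparing systems of different size. We next obtain them as growth laws in time.

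\subsection{Growth laws at a corner}

Consider a polygonal pattern, such as a square domain. Let $\rho(\x)$ be the distance to the nearest corner, and let $B(R')$ be the region $\rho<R'$.

\begin{theorem}\label{thm:corner}
There are constants $\Lambda$ and $C_1$, depending only on $g$, $q$, $b$ and the polygonal pattern, with the following property. For every prepared state and every time $t$ with
\begin{equation}\label{eq:window}
C_1(E_0+\ln l)\le t^{2/3}\le l/C_1,
\end{equation}
the solution satisfies, with $B=B(\Lambda t^{2/3})$,
\begin{gather}
\mathcal L(0)-\mathcal L(t)\asymp t^{2/3},\label{eq:r1}\\
\int_B|F_z(t)-\chi|\asymp t^{4/3},\label{eq:r2}\\
D_B(r,t)\asymp\frac{r^2}{r^2+t^{2/3}}\qquad(0<r\le t^{2/3}).\label{eq:r3}
\end{gather}
Moreover, for all $R'\ge t^{2/3}$,
\begin{equation}\label{eq:r4}
\langle|F_z(t)-\chi|\rangle_{B(R')}\le C\left(t^{2/3}/R'+R'^{-1/2}\right).
\end{equation}
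\end{theorem}

The magnetization thus reverses on a finite fraction of a region of size $t^{2/3}$, and on a vanishing fraction of any much larger region. Within that region the loss of coherence grows as $(r/t^{1/3})^2$ and levels off at $r\sim t^{1/3}$. These are the laws $z_s=3/2$ and $z_0=3$.

\begin{proof}
Put $R=t^{2/3}$. We choose $C_1$ last, so that $1/R$, $(E_0+\ln l)/R$ and $R/l$ are as small as needed.

\textit{Step 1: the field $\N$.} On an edge of length $l_e$, use coordinates $x_1\in(0,l_e)$ along it and $x_2$ across it. Put $\omega=x_1(l_e-x_1)/l_e$. Let $\beta$ be a smooth function with values in $[0,1]$, equal to 1 on $[-\frac12,\frac12]$ and to 0 outside $(-1,1)$. Fix $\gamma$ so small that the lenses $|x_2|<\gamma\omega$ of different edges are disjoint. In each lens define
\[
\eta=\beta\!\left(\frac{x_2}{\gamma\omega}\right)\left[1-\beta\!\left(\frac\omega R\right)\right],\qquad \N=[1-(1-\eta)^4]\,\bm\nu,
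\]
and set $\N=0$ elsewhere. Then $\N=\bm\nu$ on $\Gamma$ wherever $\rho\ge2R$. On the support of $\eta$ we have $R+\rho\le C\omega$, so $|\nabla^k\eta|\le C(R+\rho)^{-k}$. Because of the fourth power,
\begin{equation}\label{eq:N}
|\nabla^k\N|\le C\sqrt{1-|\N|}\,(R+\rho)^{-k}\quad(k=1,2),\qquad H-\sigma\int_\Gamma\N\cdot\bm\nu\le E_0+CR .
\end{equation}

\textit{Step 2: upper bound on the excess energy.} Let $\E_*$ be the maximum of $\E$ up to time $t$. Suppose $\varphi$ is supported in $\rho\ge R'$, for some $R'\ge0$, and obeys $|\nabla^k\varphi|\le C\sqrt{1-|\N|}\,(R+\rho)^{-1-k}$ for $k=0,1$. Since $\sqrt n\le C(1+\sqrt W)$, Eqs.~(\ref{eq:current}) and (\ref{eq:eps}) give
\[
\sqrt W|\varphi|\le\frac{C\sqrt\epsilon}{R+\rho},\qquad |\jj_z||\nabla\varphi|\le\frac{C(\sqrt\epsilon+\epsilon)}{(R+\rho)^2}.
\]
Summing (\ref{eq:prep}) over dyadic annuli gives $\int|F_z(0)-\chi||\varphi|\le C\ln l$. By (\ref{eq:tr}) and the Cauchy-Schwarz inequality, at all times up to $t$,
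\begin{equation}\label{eq:far}
\left|\int\delta\Phi\,\varphi\right|\le C\left[\ln l+\sqrt{\E_*\ln l}+\frac{t\sqrt{\E_*}}{R+R'}+\frac{t\,\E_*}{R^2}\right].
\end{equation}
Take $\varphi=\nabla\cdot\N$ and $R'=0$, and use (\ref{eq:en}). As $t=R^{3/2}$, we get $\E_*\le C(R+\sqrt{R\E_*}+\E_*/\sqrt R)$. Hence
\begin{equation}\label{eq:Eup}
H-\sigma\mathcal L(t)\le\E_*\le CR .
\end{equation}
The same argument at time zero, with $\ln l$ in place of $R$ in the definition of $\N$, gives
\begin{equation}\label{eq:E0}
0\le H-\sigma\mathcal L(0)\le C(E_0+\ln l).
\end{equation}

For $R'\ge R$, let $\zeta$ be a cutoff equal to 1 on $B(R')$ and supported in $B(2R')$. Then $\int\zeta h\le\E+\frac\sigma2\int|\nabla\cdot(\zeta\N)|$. So, up to time $t$,
\begin{equation}\label{eq:local}
\int_{B(R')}h\le CR',\qquad \int_{B(R')}\sqrt W\le CR'^{3/2},\qquad \int_{B(R')}n\le CR'^2 .
\end{equation}

\textit{Step 3: the impulse.} Pick a corner $\x_0$, with unit vectors $\bm\tau_1,\bm\tau_2$ pointing away from it along its edges. Let $\w_1$ be a smooth divergence-free field supported in the disc of radius 2 and equal to the unit vector along $\bm\tau_1+\bm\tau_2$ in the unit disc. Put $\w=\w_1((\x-\x_0)/R_0)$, with $R_0=\Lambda_0R$ and $\Lambda_0\ge2$. Then
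\[
\mathcal F[\w]=\sigma|\bm\tau_1+\bm\tau_2|>0 .
\]
The right side of (\ref{eq:mom}) is at most $CR_0^{-1}\sqrt{R_0R}=C\Lambda_0^{-1/2}$. The function $\varphi=\partial_k(N_i\partial_kw_i)$ is supported in $R_0\le\rho\le2R_0$, with $|\varphi|\le CR_0^{-2}$ and $|\nabla\varphi|\le CR_0^{-3}$. Equations~(\ref{eq:tr}), (\ref{eq:current}) and (\ref{eq:local}) give
\[
\left|\int\delta\Phi\,\varphi\right|\le C\left(t\sqrt R\,R_0^{-2}+R_0^{-1/2}+R_0^{-1}\right)\le C\Lambda_0^{-1/2}.
\]
These constants do not depend on $\Lambda_0$. Fix $\Lambda_0$ so that the two errors together are less than half of $\mathcal F[\w]$. By (\ref{eq:current}) and (\ref{eq:E0}), the initial momentum is at most $CR_0\sqrt{E_0+\ln l}\le C\Lambda_0C_1^{-1/2}t$. For large $C_1$ we conclude that
\begin{equation}\label{eq:imp}
\int\jj(t)\cdot\w\ge ct .
\end{equation}

\textit{Step 4: spin order.} By (\ref{eq:current}) and (\ref{eq:local}), the left side of (\ref{eq:imp}) is at most $CR\sqrt{H-\sigma\mathcal L(t)}$. Therefore
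\begin{equation}\label{eq:Elow}
H-\sigma\mathcal L(t)\ge c_0R
\end{equation}
for some $c_0>0$. Together with (\ref{eq:Eup}) and (\ref{eq:E0}), this proves (\ref{eq:r1}).

For (\ref{eq:r4}), take $\varphi=-\chi\,\zeta\min\{1,\mathrm{dist}(\x,\Gamma)/R\}$, with $\zeta$ as in Step~2. The part of $B(2R')$ within $R$ of $\Gamma$ has area at most $CRR'$, and so $\int n|\nabla\varphi|^2\le CR'/R$. Since $|\delta\Phi|=-\chi\,\delta\Phi$, Eq.~(\ref{eq:tr}) gives
\[
\int_{B(R')}|\delta\Phi|\le CRR'+\int\delta\Phi\,\varphi\le C\left(RR'+t\sqrt{R'}+R'^{3/2}\right)\le C\left(RR'+R'^{3/2}\right).
\]
By (\ref{eq:Phi}) and (\ref{eq:local}) the same bound holds for $|F_z-\chi|$. This proves (\ref{eq:r4}) and the upper bound in (\ref{eq:r2}).

For the lower bound, let $\N'$ be the field of Step~1 built with $\theta R$ in place of $R$, where $0<\theta<1$. Equations~(\ref{eq:Elow}) and (\ref{eq:en}) give
\[
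c_0R\le E_0+C\theta R+\int\delta\Phi\,\nabla\cdot\N' .
\]
Split the integral with a cutoff that switches between $\rho=\Lambda R/2$ and $\rho=\Lambda R$. For large $\Lambda$ we have $\N'=\N$ in the outer part, so (\ref{eq:far}) bounds that part by $C(R/\Lambda+\sqrt{R\ln l})$. The inner part is at most $C(\theta R)^{-1}\int_B|\delta\Phi|$. Choose $\theta$ small, $\Lambda\ge2\Lambda_0+1$ large, and then $C_1$ large, so that the inner part must supply at least $c_0R/2$. Then $\int_B|\delta\Phi|\ge cR^2$. Replacing $\delta\Phi$ by $\frac\sigma2(F_z-\chi)$ costs only $CR^{3/2}$, which proves (\ref{eq:r2}).

\textit{Step 5: superfluid order.} The $m=0$ current is at most $|\psi_0||\nabla\psi_0|\le Ch$. It contributes $O(R)\ll t$ to (\ref{eq:imp}). Since $|B|\asymp R^2$, the current $\mathbf J$ of $\phi$ satisfies $\langle\w\cdot\mathbf J\rangle_B\ge cR^{-1/2}$. For $r\le R$, Lemma~\ref{lem:deph} (with $\w$ normalized) and (\ref{eq:local}) give
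\[
cR^{-1/2}\le\sqrt{D_B(r)}\left(R^{-1/2}+r^{-1}\right).
\]
This is the lower bound in (\ref{eq:r3}). The upper bound follows from (\ref{eq:Dup}) and (\ref{eq:local}).
\end{proof}

The loss of coherence is produced by the motion. For the initial state built from $U$, one has $D_B(r)\le Cr/R$, which is negligible at $r=t^{1/3}$.

The proof allows the solution to emit sound, shed vortices and break its walls. It also covers the walls filled with $m=0$ atoms studied in Ref.~\cite{Ito}, so neither their core structure nor singularities nucleated on them change the exponents at a corner. This does not contradict the fit in that work, which concerns a heated state over a finite time. Our constants are not uniform as $q\to0$.

\subsection{Correlation functions after a quench}

A quench releases a finite energy per atom, so the quenched state is not prepared in the sense of (\ref{eq:prep}). We therefore separate out the fast atoms. Let $\phi^<$ be $\phi$ with the Fourier modes above some cutoff removed; the cutoff may depend on time. Let $\jj_z^<$ and $G_0^<$ be its spin current and correlation function. By Parseval's identity, $|G_0-G_0^<|$ is at most the fraction of atoms removed.

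In this subsection $\langle\cdot\rangle$ includes an average over trajectories, and $\langle n\rangle=1$. Let $S$ denote Gaussian smoothing over a length $\lambda\ge1$, which plays the role of $L_z$. For a fixed constant $C_0$ we consider three conditions on the interval $[t,2t]$.
\begin{enumerate}
\item[(i)] The domains rearrange on the scale $\lambda$: $\langle|S^2F_z(2t)-S^2F_z(t)|\rangle\ge1/C_0$.
\item[(ii)] The kinetic energy of the slow atoms is at most of the order of the wall energy: $\langle|\nabla\phi^<|^2\rangle\le C_0/\lambda$ throughout.
\item[(iii)] The slow atoms carry a finite share of the spin current: $\int_t^{2t}\langle|S\jj_z|\rangle\le C_0\int_t^{2t}\langle|S\jj_z^<|\rangle$.
\end{enumerate}
Condition (i) expresses dynamic scaling of the spin order, and (ii) is the usual energy-scaling assumption \cite{Bray}. Condition (iii) excludes transport by the thermal cloud alone.

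\begin{theorem}\label{thm:quench}
Under (i)--(iii), for $0<r\le\lambda$,
\begin{equation}\label{eq:q}
c\,\frac{\lambda^3}{t^2}\,\frac{r^2}{r^2+\lambda}\le\frac1t\int_t^{2t}\left[G_0^<(0,t')-G_0^<(r,t')\right]dt'\le C\,\frac{r^2}{r^2+\lambda}.
\end{equation}
Suppose that (i)--(iii) hold at all late times with $\lambda\propto t^{1/z_s}$. Suppose also that $G_0^<(yL_0,t)$, with $L_0\propto t^{1/z_0}$, converges locally uniformly to a continuous nonconstant function of $y$. Then $z_s\ge3/2$ and $z_0\le2z_s$. If $z_s=3/2$, then $z_0=3$.
\end{theorem}

\begin{proof}
The upper bound follows from (\ref{eq:Dup}) and (ii). The continuity equation gives $\langle|\partial_tS^2F_z|\rangle\le C\lambda^{-1}\langle|S\jj_z|\rangle$. By (i) and (iii), the time average of $v=\langle|S\jj_z^<|\rangle$ is thus at least $c\lambda/t$.

Apply Lemma~\ref{lem:deph} to $\phi^<$ on the whole box, with $\w=S(S\jj_z^</|S\jj_z^<|)$. This field has $|\w|\le1$, $|\nabla\cdot\w|\le C/\lambda$ and $\langle\w\cdot\jj_z^<\rangle=v$. Averaging over trajectories with the Cauchy-Schwarz inequality gives
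\[
v\le C\left[G_0^<(0)-G_0^<(r)\right]^{1/2}\left(\lambda^{-1/2}+r^{-1}\right).
\]
Averaging over time yields the lower bound.

Comparing the two sides of (\ref{eq:q}) shows that $\lambda^3\le Ct^2$, so $z_s\ge3/2$. If $z_0>2z_s$, the upper bound tends to zero at $r=yL_0$ for every $y$, and the scaling function would be constant. Finally, suppose $z_s=3/2$ and $z_0<3$. Then $\lambda^{1/2}\ll L_0$, so the middle term of (\ref{eq:q}) tends to zero at $r=\lambda^{1/2}$. The lower bound does not, which is a contradiction.
\end{proof}

The value $z_0=3$ lies at the edge of the interval $3.2\pm0.2$ reported in Ref.~\cite{Bourges}. For the shallow quenches of Ref.~\cite{Ito}, the same conditions and $z_s=1.64$ would give $z_0\le3.28$.

\section{Conclusion}\label{sec:conc}

We have traced the different growth rates of spin and superfluid order to one mechanism. Wall tension drives a flow of speed $t^{-1/3}$, and that flow limits phase coherence to the length $t^{1/3}$, so that $L_0L_z\sim\hbar t/M$. For polygonal domains we have proved both growth laws from the GPE, for all $q<0$ and all stable ferromagnetic couplings. For smooth domains we have found the early-time scaling function and the prefactor of $L_0$. On restricting to $\psi_0=0$ throughout, the same proofs apply to a symmetric immiscible binary condensate.

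We have not proved that a quenched, heated condensate coarsens, and we have not verified conditions (i)--(iii) for it. These conditions involve only quantities available in a simulation. Theorem~\ref{thm:corner} also suggests a direct experiment: prepare a square spin domain in a box trap, and compare the retreat of its corners with the local coherence length.

\end{document}
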